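\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\Sb}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bJ}{\mathbf J}
\newcommand{\balpha}{\boldsymbol\alpha}
\newcommand{\bbeta}{\boldsymbol\beta}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{Poly}}
\newcommand{\bsa}{BSA}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Polygons and bordered Floer homology]{Holomorphic polygons and bordered Heegaard Floer homology without neck-stretching}
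\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hockenhull defined an $\cA_\infty$ multi-module for a framed link by counting holomorphic polygons, and identified it up to quasi-isomorphism with the type-A bordered-sutured invariant of the link complement. We give a short proof, which shows that for suitable small perturbations the two have the same structure maps. The thin corners of a polygon are removed by subtracting an explicit sum of logarithms, after which the implicit function theorem applies.
\end{abstract}
\maketitle

\section{Introduction}

Let $(L,\Lambda)$ be a framed $h$-component link in $S^3$, and let $\cT$ be the torus algebra of \cite{LOT}. The complement of $L$ has two multi-modules over $h$ copies of $\cT$. The bordered-sutured invariant $\bsa(S^3-L,\Lambda)$ of \cite{Zarev} counts holomorphic curves asymptotic to Reeb chords. Hockenhull's $\poly(L,\Lambda)$ counts polygons in closed Heegaard multi-diagrams, and reads the chords from their domains and corners. We give a new proof of the main theorem of \cite{Hoc}.

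\begin{thm}\label{main}
$\poly(L,\Lambda)$ is an $\cA_\infty$ multi-module. It is homotopy equivalent, and so quasi-isomorphic, to $\bsa(S^3-L,\Lambda)$.
\end{thm}

We prove that the structure maps are equal, for any provincially admissible diagram with torus boundary components (Theorem \ref{equal}). The $\cA_\infty$ relations for $\poly$ then need no separate proof.

The definition of $\poly$ involves two auxiliary choices, and we should say which we allow. The first is a family of almost-complex structures over polygons. We take any regular family which is close to the structure on the strip, away from the vertices between $\alpha$-curves. Some compatibility of this kind belongs to the definition, since the relation for $(\rho_1,\rho_2)$ compares a count of triangles with a count of bigons. It is used implicitly in \cite[Section 4.7.2]{Hoc}, where a vertex is erased by removal of singularities, and we claim nothing for families without it. The second choice is the perturbation of the $\alpha$-curves. Our multi-diagrams are those of \cite{Hoc}, drawn with convenient shapes and widths. Proposition \ref{other} shows that the multi-module does not depend on this: any other generic small perturbation for which the polygon counts form a multi-module gives an isomorphic one.

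\subsection{Motivation}
Collapse each boundary circle of a bordered diagram to a point. A bordered curve then becomes a polygon whose $\alpha$-curves have not been perturbed. After they are perturbed, one expects the same curve with thin spikes attached, running along the $\alpha$-curves to the distinguished intersection points $\theta_+$. This is the picture behind Auroux's sketch of \cite[Proposition 6.5]{Auroux}. In general, it is made rigorous by adiabatic compactness and gluing \cite{FO,Ekholm,OZ,CC}.

The proof in \cite{Hoc} introduces the vertices one at a time. It constructs a sequence of intermediate multi-modules, classifies the ends of their one-dimensional moduli spaces, and compares neighbours by stretching a neck and gluing in monogons, in the manner of \cite[Section 11]{Lipshitz}. A second proof, through the pairing theorem for polygons \cite{LOT2}, is sketched there. The small translate theorems of \cite[Section 11]{HHSZ} are also close to the present paper. From these and from Auroux we take the plan of letting the perturbation tend to zero and counting dimensions in the limit.

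Our observation is that on a surface the spikes can be written down exactly. Suppose that a curve is perturbed by the imaginary-time flow of a holomorphic vector field. In the time coordinate of that field, attaching a spike at a boundary point $p$ means adding $\eps\log(p-w)$. This is the classical Schwarz--Christoffel map onto a strip; similar maps serve as approximate local solutions in \cite{Ekholm}. Here it is an exact change of variables, and makes the polygon problem a small regular perturbation of the bordered one. We need no gluing theorem, no intermediate modules and no counts of polygons between $\alpha$-curves. When $h>1$ the chord $\rho_{123}$ can produce extra polygons, and the same formula shows that their number is even.

\subsection{Organisation}
Sections \ref{algebra} and \ref{diagrams} fix the algebra and the diagrams. In Section \ref{moduli} we state the results quoted from bordered Floer theory, find the limits of rigid polygons, and count the polygons near each limit. Section \ref{theorems} draws the conclusions.

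\section{Algebraic background}\label{algebra}

\subsection{The torus algebra}
We work over $\FF_2$. The algebra $\cT$ has idempotents $\iota_m,\iota_l$ and six chords, whose \emph{length} is the number of digits in their names. The chords $\rho_1,\rho_3,\rho_{123}$ go from $m$ to $l$, and $\rho_2$ goes from $l$ to $m$; these four are \emph{jumping}. The chord $\rho_{12}$ stays at $m$, and $\rho_{23}$ stays at $l$. Products concatenate consecutive digits, and are otherwise zero.

An \emph{input} $\vec\rho=(\vec\rho_1,\dots,\vec\rho_h)$ consists of $h$ sequences of chords with matching idempotents. The chords of $\vec\rho_j$ have \emph{colour} $j$. An \emph{interleaving} is a total order on the jumping chords which extends the order within each colour.

The jumping chords cut $\vec\rho_j$ into possibly empty \emph{runs}, alternately at $m$ and at $l$. The \emph{weight} of a run at $m$ is its number of chords, plus one if it is followed by $\rho_1$ or $\rho_{123}$. The weight of a run at $l$ is its number of chords, plus one if it is preceded by $\rho_3$ or $\rho_{123}$. A jump from $m$ to $l$ is \emph{ambiguous} if both adjacent weights are positive. The weights determine the input, except that at each ambiguous jump we may independently read
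$$(\rho_1,\rho_{23}),\qquad(\rho_{123})\qquad\text{or}\qquad(\rho_{12},\rho_3).$$
Having the same weights is called $123$-equivalence in \cite{Hoc}.

\subsection{$\cA_\infty$ multi-modules}
A strictly unital multi-module $M$ is specified by its operations $m(\bx,\vec\rho)$. Let $\Omega$ be the algebra of formal sums of inputs under concatenation, with the differential $d$ which factors one chord into two in all possible ways. If the operations are collected into an element $\mu\in\End(M)\otimes\Omega$, with idempotents matching, the $\cA_\infty$ relations read $d\mu=\mu^2$. The next lemma is needed only for Proposition \ref{other}.

\begin{lem}\label{algebraic}
Two multi-module structures $\mu,\mu'$ on a finite-dimensional $M$ which agree on all inputs not containing $\rho_{123}$ are isomorphic.
\end{lem}
\begin{proof}
Let $K\subset\Omega$ be the closed differential ideal generated by the chords $\rho_{123}$. In each total length, filter it by the number of jumping chords. Only $d\rho_{123}=\rho_1\rho_{23}+\rho_{12}\rho_3$ survives in the associated graded complex. The inputs with given weights are then the faces of a cube, and their part of $K$ is its reduced cellular chain complex. So $K$ is acyclic.

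The term of least length in $\mu+\mu'\in\End(M)\otimes K$ is a cycle for $d+[\mu_0,\cdot]$, where $\mu_0$ is the differential of $M$. It is therefore the boundary of some $f\in\End(M)\otimes K$ of the same length. Replacing $\mu$ by the isomorphic structure $(1+f)^{-1}(\mu(1+f)+df)$ removes this term and keeps $\mu+\mu'$ in the ideal. The iteration converges, since the lengths increase.
\end{proof}

\section{Diagrams}\label{diagrams}

Let $\cD$ be a provincially admissible toroidal bordered diagram with $h$ boundary circles and $g$ $\beta$-circles. Collapse the boundary circles to points $e_1,\dots,e_h$ of a closed surface $\Sigma$. The $\alpha$-arcs become circles $m_j,l_j$ crossing once, at $e_j$. The union $\balpha$ of the $\alpha$-curves has components $A_1,\dots,A_g$, where $A_j=m_j\cup l_j$ for $j\le h$ and the others are circles. Every component of $\Sigma-\balpha$, and of $\Sigma-\bbeta$, contains one of the base-points $b_j$.

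Fix a disc $U_j$ about $e_j$ meeting no other curves, with a complex coordinate $x$ in which $m_j$ is the imaginary axis and $l_j$ the real axis. The point $b_j$ lies in the second quadrant. The first, fourth and third quadrants correspond to $\rho_1,\rho_2$ and $\rho_3$.

For small $\delta$, let $z$ be the Riemann map from $\Delta_j=\{|x|<\delta\}$ onto the infinite cross
$$X=\{|\re z|<1\}\cup\{|\im z|<1\},$$
with $z(0)=0$ and $z'(0)>0$. By the Schwarz--Christoffel formula, $dz$ is a multiple of $(\delta^4+x^4)^{1/2}(\delta^4-x^4)^{-1}dx$. Hence $\partial_z$ extends holomorphically along both axes of $U_j$, with simple zeros at $\pm\delta$ and $\pm\ii\delta$. Put $V=\partial_z$ along $l_j$ and $V=\ii\partial_z$ along $m_j$.

\begin{defn}
An \emph{approximation} of a circle $\gamma\subset\balpha$ is a smooth isotopy $\gamma^\tau$ of $\gamma=\gamma^0$ which fixes two points $\theta_\pm$, and whose initial normal velocity has simple zeros there and no others. We direct the two arcs of $\gamma$ so that they move to their left, and name the points so that both arcs run from $\theta_-$ to $\theta_+$. For $\gamma=m_j,l_j$ we require the isotopy to be the flow of $-\pi\ii V$ near $\gamma\cap\overline\Delta_j$.
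\end{defn}

Thus, in $\Delta_j$,
$$m_j^\tau=\{\re z=\pi\tau\},\quad l_j^\tau=\{\im z=-\pi\tau\},\qquad\theta_\pm(m_j)=\mp\ii\delta,\quad\theta_\pm(l_j)=\mp\delta.$$
As in \cite{Hoc}, the pictures for $m_j$ and $l_j$ differ by a clockwise quarter turn. Reversing both isotopies would only change the sign of the sum in \eqref{coefficient} below.

Fix generators $\bx,\by$ and an input $\vec\rho$ with $n$ jumping chords, leading from the idempotent of $\bx$ to that of $\by$. An interleaving gives a sequence of $n+1$ idempotents, each of which selects one circle from every $A_k$.

\begin{defn}
Given small $\eps_1,\dots,\eps_g>0$, let $\balpha^i$ consist of the curves $\gamma^{i\eps_k}$, where $\gamma\subset A_k$ is selected by the $i$th idempotent. The \emph{splayed diagram} is $(\Sigma;\balpha^1,\dots,\balpha^{n+1},\bbeta)$. If the $i$th jumping chord has colour $j$, the generator $\Theta^i$ for $(\balpha^i,\balpha^{i+1})$ consists of the crossing near $e_j$ and the points $\theta_+$ of the other $g-1$ circles.
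\end{defn}

We identify $\bx$ and $\by$ with the nearest generators for $(\balpha^1,\bbeta)$ and $(\balpha^{n+1},\bbeta)$. Regions between copies of one circle are called \emph{thin}.

\subsection{Domains}
Let $B'$ be a domain with corners $\bx,\Theta^1,\dots,\Theta^n,\by$ and multiplicity zero at the base-points. Each run of colour $j$ corresponds to a path in $\partial B'$. Its \emph{weight} is the algebraic number of times this path enters $U_j$ near the positive imaginary axis, for a run at $m$, or leaves near the negative real axis, for a run at $l$.

In \cite[Section 3.1]{Hoc}, $B'$ is assigned the class of $\vec\rho$ if near each $e_j$ it is the sum of the sectors of the chords of $\vec\rho_j$, thin regions within a run being ignored. A chain in $U_j$ vanishing at $b_j$ is determined by its boundary, so this says exactly that $B'$ has the weights of $\vec\rho$.

The \emph{shadow} $B$ of $B'$ is the domain in $\cD$ with the same multiplicities away from the thin regions. All Euler measures $e(\cdot)$ are taken in the closed surface $\Sigma$.

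\begin{lem}\label{domains}
The non-negative domains $B'$ with the weights of $\vec\rho$ have finitely many shadows, and multiplicities bounded independently of the $\eps_k$. Moreover $e(B')=e(B)+n(g-1)/4$.
\end{lem}
\begin{proof}
The weights determine $B$ near each $e_j$, so provincial admissibility leaves finitely many shadows \cite[Section 4.4]{LOT}. There is no corner at $\theta_-$. Hence all pairs of opposite wedges there have the same total multiplicity, which is determined by $B$. This bounds the multiplicities of the wedges, so it bounds $\partial B'$, and so $B'$.

Take a metric in which $\balpha$ and $\bbeta$ are geodesics meeting at right angles. By Gauss--Bonnet,
$$2\pi e(B')=\int_{B'}K+\int_{\partial B'}\kappa+\sum_{\text{corners}}(\pi/2-\phi),$$
where $\phi$ is the angle of a convex corner at the point in question. As the $\eps_k$ tend to zero, so does $\kappa$. The angle $\phi$ tends to $0$ at the $n(g-1)$ corners $\theta_+$, and to $\pi/2$ at the rest.
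\end{proof}

\section{Moduli spaces of holomorphic curves and polygons}\label{moduli}

\subsection{Bordered curves}
Let $\Sb=\{0\le\im w\le1\}$. Let $J=(J_s)_{s\in[0,1]}$ be a path of complex structures on $\Sigma$, standard on the $U_j$ and constant for $s$ near $0$. Give $\Sigma\times\Sb$ the structure $J_{\im w}\oplus\ii$.

With its east punctures filled in, a bordered curve is a holomorphic map $v:S\to\Sigma\times\Sb$ which is a $g$-fold branched cover of $\Sb$, misses the base-points, and is asymptotic to generators. It has one point $v_k(t)$ on each $A_k$ over each $t\in\RR$, and one point on each $\beta$-circle over each point of $\RR+\ii$. A chord of colour $j$ and length $\ell$ at position $p\in\RR$ is a point where $x\circ v_j$ is $(w-p)^{\ell/2}$ times a non-vanishing holomorphic function. If $v$ has domain $B$, and has $n_\ell$ chords of length $\ell$, put
\begin{equation}\label{index}
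\ind(v)=g-\chi(S)+2e(B)+\tfrac12(n_1-n_3).
\end{equation}
Call $v$ \emph{rigid} if it is embedded and $\ind(v)-1$ is the number of independent coincidences among the positions of its jumping chords. We quote the following from \cite[Chapters 5 and 7]{LOT} and \cite{Zarev}; for (a) see \cite[Propositions 5.6 and 5.8]{LOT}.

\begin{thm}\label{quoted}
For generic $J$ the following hold.
\begin{enumerate}
\item[(a)] The bordered curves with given topological source, domain and chords form a transversally cut out manifold of dimension \eqref{index}. The map recording the positions of the chords is transverse to all partial diagonals.
\item[(b)] Each domain carries finitely many rigid curves up to translation. Under a small change of $J$ these move continuously, and no others appear.
\item[(c)] Counting the embedded curves of index one from $\bx$ to $\by$ with chords $\vec\rho$, up to translation, defines a multi-module $\bsa(\cD,J)$. Its homotopy type is an invariant of the bordered-sutured manifold.
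\end{enumerate}
\end{thm}

Formula \eqref{index} is the usual $g-\chi(S)+2e+\#\{\text{chords}\}$, since collapsing the boundary adds $\ell/4$ to the Euler measure for each chord of length $\ell$. Keeping $J_s$ fixed near $s=0$ does not obstruct transversality: every component of a curve covers $\Sb$, so the perturbations can be made over the middle of the strip.

Consider the finitely many rigid curves $v$ whose domains are the shadows of Lemma \ref{domains}. We choose the approximations to satisfy:
\begin{itemize}
\item[(G)] If $v$ has a jumping chord at $t$, but none on $A_k$ at $t$, then $v_k(t)$ is not one of the points $\theta_\pm$, and for $k\le h$ it lies outside $\overline\Delta_k$.
\end{itemize}
By (a), no non-jumping chord lies at $t$, so $v_k(t)\ne e_k$. Thus (G) holds if $\delta$ is small and the remaining points $\theta_\pm$ are generic.

\subsection{Polygons}
An $(n+2)$-gon is the strip $\Sb$ with \emph{vertices} $p_1<\dots<p_n$ in $\RR$, up to translation. We use families $\bJ$ of structures $J_{p,w}\oplus\ii$ which are standard on the $U_j$, cylindrical on the ends, and invariant under simultaneous translation of $p$ and $w$. The basic example is the \emph{pull-back} $J_{p,w}=J_{\im w}$.

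\begin{defn}
The data $(\bJ,\eps)$ are \emph{$r$-fine} if $\bJ$ is within $r$ of the pull-back, in a $C^\infty$ metric on Beltrami coefficients, outside the discs of radius $r$ about the vertices; every $\eps_k<r$; and $\eps_{j+1}<r\eps_j$ for $j<h$.
\end{defn}

A \emph{polygon} is an embedded holomorphic curve $u:S\to\Sigma\times\Sb$ of degree $g$ over $\Sb$, missing the base-points, with the usual boundary conditions on $\balpha^1,\dots,\balpha^{n+1},\bbeta$ and with corners $\bx,\Theta^1,\dots,\Theta^n,\by$. Suppose that $p_i$ is a jump from $m_j$ to $l_j$. By reflection, the corner in $\Delta_j$ has an expansion
$$z\circ u=z_i+c_i\sqrt{w-p_i}+O(|w-p_i|^{3/2}),\qquad c_i\in\RR.$$
It fills a quadrant of type $\rho_1$ if $c_i>0$, and of type $\rho_3$ if $c_i<0$; it has no cut if $c_i=0$. At an ambiguous jump these are the three types $(\rho_1,\rho_{23})$, $(\rho_{12},\rho_3)$ and $\rho_{123}$ of \cite[Section 4.6.2]{Hoc}.

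Let $Q$ be the set of vertices which $\vec\rho$ labels by $\rho_{123}$. Polygons with source $S$ and domain $B'$ have expected dimension $\frac{2-n}{2}g-\chi(S)+2e(B')+n-1$ \cite{Lipshitz,LOT2}. By Lemma \ref{domains}, those with $c_i=0$ for all $i\in Q$ have expected dimension zero exactly when
\begin{equation}\label{dimension}
g-\chi(S)+2e(B)+\tfrac n2-|Q|=1.
\end{equation}

\begin{defn}
A \emph{candidate} is a polygon, for any interleaving, which has the weights of $\vec\rho$, has $c_i=0$ for all $i\in Q$, and satisfies \eqref{dimension}. The data are \emph{regular} if all candidates are transversally cut out. In $\poly(\cD)$, the coefficient of $\by$ in $m(\bx,\vec\rho)$ is the number modulo two of candidates for which $c_i$ has the sign prescribed by $\vec\rho$ at each ambiguous jump outside $Q$.
\end{defn}

\subsection{Behaviour near the boundary}
In this subsection and the next, the approximations may range over a compact family with fixed $\theta_\pm$.

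\begin{lem}\label{collar}
Let $N=N_1\sqcup\dots\sqcup N_g$ be a small regular neighbourhood of $\balpha$. There is $s_0>0$ such that, for small $r$, every candidate is a union of graphs of maps $u_k$ into $N_k$ over $\{\im w\le s_0\}$. The corresponding statement holds along the $\beta$-edge.
\end{lem}
\begin{proof}
Fix $t\in\RR$, and let $\ell(R)$ be the length in $\Sigma$ of the part of $u$ over the semicircle $|w-t|=R$. By Cauchy--Schwarz and the area bound of Lemma \ref{domains}, $\int\ell(R)^2\,dR/R$ is uniformly bounded, the integral being over semicircles which miss the $r$-discs about the vertices. So for $r\ll s_0$ there is $R\in[s_0,\sqrt{s_0}]$ with $\ell(R)^2\le C/|\log s_0|$. For small $s_0$, the part of $u$ over this half-disc therefore has its whole boundary in $N$.

Its degree is then locally constant on $\Sigma-N$, and is zero because each component contains a base-point. By positivity of intersections it lies in $N$. Its part in $N_k$ has degree one over the half-disc, as one sees along the real axis, and so is a graph. The same proof applies to $\bbeta$.
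\end{proof}

We call the $u_k$ \emph{sheets}. Take a sequence of candidates with $r\to0$. We pass to subsequences freely, so that the interleaving, the source $S$ and the shadow $B$ are fixed. Away from the vertices, Gromov compactness \cite{BEHWZ,Lipshitz} gives a broken $J$-holomorphic limit with boundary on $\balpha$ and $\bbeta$. Let $v^1,\dots,v^R$ be the levels which are non-constant or contain a limit of vertices. The vertices which converge to one point $t$ of one level form a \emph{cluster}.

Away from the clusters no bubbles form over the two collars, since no circle bounds a non-constant disc in its own neighbourhood. By removal of singularities, each limiting sheet extends continuously over $t$. It has a jumping chord there exactly when its colour occurs an odd number of times in the cluster. Closed components of the limit miss the base-points, and so are constant. We discard them and normalise the nodes. Each $v^a$ is now a bordered curve, with source $S^a$, say. Their domains sum to $B$, because Lemma \ref{collar} holds for every $N$. Finally,
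\begin{equation}\label{euler}
\sum_a\bigl(g-\chi(S^a)\bigr)\le g-\chi(S),
\end{equation}
with strict inequality if a node has formed. Indeed, a stable constant component with its nodes removed has negative Euler characteristic, and filling a puncture on another component adds one.

Fix a cluster at the point $t$ of a level $v$, and a small half-disc $D$ about $t$. Regard $A_k$ as a directed graph, subdivided at $v_k(t)$. It has no directed cycles.

\begin{lem}\label{paths}
For each vertex $p_i$ of the cluster, the boundary path of $u_k|_D$ up to $p_i$, pushed onto $A_k$, is homologous to a directed path starting at $v_k(t)$. In particular:
\begin{enumerate}
\item If the cluster has a vertex of colour $k$, then $v_k(t)\in\overline\Delta_k$. A run between two such vertices has weight zero.
\item If $v_k(t)=e_k$, then $u_k$ maps $D$, less its vertices, into $\Delta_k$.
\item If $v_k(t)$ is as in {\rm(G)}, then $u_k(D)$ lies in a small disc about $v_k(t)$ together with the thin regions along the directed arc from there to $\theta_+$.
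\end{enumerate}
In cases {\rm(2)} and {\rm(3)} the image stays away from the points $\theta_-$.
\end{lem}
\begin{proof}
The semicircle in $\partial D$ maps into a small disc $O$ about $v_k(t)$. As in Lemma \ref{collar}, the multiplicity of $u_k|_D$ vanishes outside $O$ and the thin regions. Cross the copies of an edge of $\gamma\subset A_k$ from right to left, outside $O$. They are met in the order of their indices. So the multiplicity between $\gamma^{i\eps_k}$ and $\gamma^{(i+1)\eps_k}$ is the coefficient of that edge in the boundary path up to $p_i$. These coefficients are therefore non-negative. As there are no directed cycles, they describe a directed path.

A directed path to $e_k$ starts in $\overline\Delta_k$ and is determined by its starting point, which gives (1). In (2) and (3), the image lies in $O$ and the closed thin regions along directed paths from $v_k(t)$ to $\theta_+$. Only vertices map to $\theta_+$, since the image near any other point covers at least a half-disc.
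\end{proof}

\subsection{Removing the spikes}\label{spikes}
Suppose that $p_i$ is the only vertex of colour $j$ in its cluster, so that $v_j(t)=e_j$. Put $\xi=\sqrt{w-p_i}$ and $\xi_{i'}=\sqrt{p_{i'}-p_i}$, both in the closed first quadrant. Let $\omega_{i'}$ be $1$ or $\ii$ according as the $j$th sheet is on $l_j$ or on $m_j$ at $p_{i'}$. Writing $z_i=O(\eps_j)$ for the corner at $p_i$, define
\begin{equation}\label{logs}
G=z_i+\eps_j\sum_{i'\ne i}\omega_{i'}\log\frac{\xi_{i'}-\xi}{\xi_{i'}+\xi}.
\end{equation}
The sum is over the cluster, and the logarithms vanish at $\xi=0$.

\begin{lem}\label{corner}
The function $F=z\circ u_j-G$ is holomorphic on $D$, with boundary on the two axes and no singularity except the corner at $p_i$. It extends to an odd holomorphic function $a_i\xi+O(\xi^3)$ of $\xi$, and converges to $z\circ v_j$ together with its Taylor coefficients. Conversely, for any small such $F$, the function $F+G$ defines a sheet with the required boundary and corners. For a jump from $m_j$ to $l_j$,
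\begin{equation}\label{coefficient}
c_i=a_i-2\eps_j\sum_{i'\ne i}|p_{i'}-p_i|^{-1/2}.
\end{equation}
\end{lem}
\begin{proof}
By Lemma \ref{paths}(2), $F$ is defined. Each logarithm is purely imaginary on the axis not containing $\xi_{i'}$. On the other axis its imaginary part is locally constant, and drops by $\pi$ as $w$ increases past $p_{i'}$. So $G$ has exactly the boundary offsets of the successive copies of $m_j$ and $l_j$, and $F$ has boundary on the axes.

Near $p_{i'}$ the sheet lies in one arm of $X$. Thus $\im(F/\omega_{i'})$ is a bounded harmonic function vanishing on the boundary, and $F$ extends over $p_{i'}$ by reflection. Reflecting in both axes makes $F$ an odd function of $\xi$. On the semicircle $G\to0$, so the maximum principle and Cauchy's formula give the convergence.

For the converse, we must check that $F+G$ takes values in $X$. Where $\arg\xi\le\pi/4$, the logarithms with $\xi_{i'}$ imaginary are uniformly bounded. The others have bounded imaginary parts and a common $\omega_{i'}$. So $F+G$ lies in one of the two strips forming $X$. The case $\arg\xi\ge\pi/4$ is symmetric. At $p_{i'}$ the function tends to $-\omega_{i'}\infty$, which is $\theta_+$.

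Finally, for a jump from $m_j$ to $l_j$ we have $\omega_{i'}=\xi_{i'}/|\xi_{i'}|$, and differentiating \eqref{logs} at $\xi=0$ gives \eqref{coefficient}.
\end{proof}

The limit $a_i(v)$ of $a_i$ is positive, negative or zero according as the chord of $v$ is $\rho_1$, $\rho_3$ or $\rho_{123}$.

The other sheets have a simpler formula, for suitable data. Call the data \emph{flat} if $\bJ$ is the pull-back of $J$, and each approximation is the flow of $-\pi\ii V$ for a $J_0$-holomorphic vector field $V$ defined near the whole of $\gamma$ and tangent to it. The complex time of $V$ then identifies a neighbourhood of either open arc of $\gamma$ with a strip $\{|\im z|<\eta\}$. In this chart $\gamma^\tau=\{\im z=-\pi\tau\}$, and $\theta_+$ lies at $\re z=-\infty$. If $v_k(t)$ is as in (G), the sheet $u_k|_D$ lies in such a strip by Lemma \ref{paths}(3). Let $p_{i_0}$ be the first vertex of the cluster, and put
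\begin{equation}\label{logs2}
G=-\pi\ii\,i_0\eps_k+\eps_k\sum_i\log(p_i-w).
\end{equation}
By the same reflection argument, $F=z\circ u_k-G$ is real on the boundary, has no singularities, and converges to $z\circ v_k$. Conversely $F+G$ is a sheet for every nearby such $F$, since $\im G=O(\eps_k)$.

\begin{lem}\label{flat}
There are approximations, with the given $\theta_\pm$, which are flat for generic paths $J^*$ arbitrarily $C^\infty$-close to $J$.
\end{lem}
\begin{proof}
Extend $V$ from $U_j$ along the rest of $m_j$ and $l_j$ without zeros, and use its time parameter as a chart there. On the other circles take $V=\sin\vartheta\,\partial_\vartheta$ in a suitable angular coordinate. Each circle now has a real-analytic structure in which $V$ is analytic. By Borel's lemma, its inclusion extends to an embedding of a complexified annulus which is $J_0$-holomorphic to infinite order along the circle, and exactly so in $U_j$. This defines the approximations. Replacing $J_0$ by the induced structure on a thin enough neighbourhood, with a cut-off, is a $C^\infty$-small change. Make this change for $s$ near $0$, and perturb generically for larger $s$.
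\end{proof}

\subsection{Limits of candidates}
We return to a sequence of candidates with $r\to0$, for data which need not be flat. Both runs adjacent to a vertex in $Q$ have positive weight. By Lemma \ref{paths}(1), such a vertex is the only one of its colour in its cluster. We call it \emph{exceptional} if the limiting chord has length one rather than three.

\begin{prop}\label{limits}
The limit is a single rigid curve $v$, without nodes and with the weights of $\vec\rho$, and the vertices correspond bijectively to its jumping chords. Moreover:
\begin{enumerate}
\item Each cluster has exactly one non-exceptional vertex $p_o$, its \emph{centre}. The corresponding chord of $v$ is $\rho_{123}$ if and only if $o\in Q$.
\item If $p_i$ is exceptional of colour $j$, then $a_i(v)>0$ and
$$p_i=p_o+\eps_j^2d_i,\qquad d_i\to\pm\bigl(2\nu_i/a_i(v)\bigr)^2,$$
where $\nu_i$ counts the exceptional vertices of colour at least $j$ in the cluster.
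\item Suppose that the centre jumps from $m$ to $l$. Then $c_o\to a_o(v)$ if its colour is the largest in the cluster, and $c_o\to-\infty$ otherwise. In particular, a centre in $Q$ has the largest colour.
\end{enumerate}
\end{prop}
\begin{proof}
A level containing a cluster meets some $\overline\Delta_j$, and so is non-constant. Also $R\ge1$, since constant strips do not satisfy \eqref{dimension}.

Suppose that a colour occurs $f\ge1$ times in a cluster, and that $q$ of these vertices are in $Q$. Define its \emph{loss} to be $f/2-q-\sigma$. Here $\sigma$ is $\frac12$, $-\frac12$ or $0$ according as that sheet of the limit has a chord of length one there, a chord of length three, or no jumping chord. The possibilities are:
\begin{center}
\begin{tabular}{l|c}
 & loss\\ \hline
a repeated colour (so $q=0$) & $\ge1$\\
a single vertex outside $Q$, with limit $\rho_{123}$ & $1$\\
an exceptional vertex & $-1$\\
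any other single vertex & $0$
\end{tabular}
\end{center}
By \eqref{index}, \eqref{dimension} and \eqref{euler}, $\sum_a\ind(v^a)$ is at most one minus the total loss. Let $\kappa_C$ be the number of jumping chords at the cluster $C$. Theorem \ref{quoted}(a) gives $\ind(v^a)\ge1+\sum\max(\kappa_C-1,0)$, summed over the clusters of $v^a$. Hence
\begin{equation}\label{count}
R+\sum_C\lambda_C\le1,\qquad\text{where }\lambda_C=\max(\kappa_C-1,0)+\mathrm{loss}(C),
\end{equation}
and the inequality is strict if a node has formed.

We claim that $\lambda_C\ge0$. Let $s$ colours occur exactly once in $C$, so that $\kappa_C\ge s$. If some colour is repeated, then $\lambda_C\ge\max(s-1,0)+1-s\ge0$, and equality requires $\kappa_C=s\ge1$. Suppose instead that no colour is repeated. For an exceptional vertex of colour $j$, the equation $c_i=0$ and \eqref{coefficient} give
\begin{equation}\label{balance}
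2\eps_j\sum_{i'\ne i}|p_{i'}-p_i|^{-1/2}\longrightarrow a_i(v)\ne0.
\end{equation}
So the gap from $p_i$ to its nearest neighbour is comparable to $\eps_j^2$. Different colours have incomparable scales, so different exceptional vertices claim different gaps. There are only $s-1$ gaps, and again $\lambda_C\ge0$.

It follows that equality holds throughout. There is one level $v$, there are no nodes, every $\lambda_C$ is zero, and $\ind(v)-1$ is the number of coincidences. The curve $v$ is embedded over the collars. It is embedded elsewhere because it is a smooth limit of embedded curves, and interior singularities persist \cite[Appendix E]{MS}. Thus $v$ is rigid.

If a colour $k$ were repeated in $C$, then $\kappa_C=s\ge1$. So $v$ would have a jumping chord at $t$, but none of colour $k$, while $v_k(t)\in\overline\Delta_k$ by Lemma \ref{paths}(1). This contradicts (G). Hence the vertices correspond to the jumping chords, and $\lambda_C=0$ gives (1). The weights pass to the limit, since the boundary goes out and back along each spike within a single run.

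Every gap of a cluster is now claimed by one of its endpoints, and the centre claims none. Working outwards, each exceptional vertex claims the gap facing the centre, and the scales of the gaps increase. So each $d_i$ is bounded away from $0$ and $\infty$. In \eqref{balance}, the centre and each exceptional vertex of colour greater than $j$ contribute $2|d_i|^{-1/2}+o(1)$, and the other vertices contribute $o(1)$. This proves (2). If the centre has colour $j_o$, its sum in \eqref{coefficient} is $2\sum(\eps_{j_o}/\eps_j)|d_i|^{-1/2}$, which proves (3).
\end{proof}

\subsection{Counting candidates}

\begin{prop}\label{flatcount}
For flat data with $J$ generic and $r$ small, the candidates are regular, and the coefficients of $\by$ in $m(\bx,\vec\rho)$ for $\poly(\cD)$ and $\bsa(\cD,J)$ agree.
\end{prop}
\begin{proof}
Let $v$ be one of the finitely many rigid curves of the form described in Proposition \ref{limits}. Comparing its chords with $\vec\rho$ determines the exceptional vertices; let there be $E$ of them. We show that exactly $2^E$ candidates lie near $v$. Parametrise the vertices by the centres and by the $d_i$, which range over a compact subset of $\RR-\{0\}$. The signs of the $d_i$ determine the interleaving.

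Over each half-disc $D$, subtract from every sheet its function $G$, given by \eqref{logs} or \eqref{logs2}. On $D-\frac12D$ these translations tend to the identity, with all derivatives in $w$ and in the parameters. Between the half-discs, the boundary curves are $C^\infty$-close to the unperturbed ones. So the translations extend to a fibre-preserving diffeomorphism near $v$, outside the half-discs $\frac12D$, which carries the $\balpha^i$ into $\balpha$, preserves $\bbeta$, is translation-invariant on the ends, and tends to the identity in the same sense. Translation by $G$ is holomorphic. Therefore the transported almost-complex structure $J'$ equals $J$ over $D-\frac12D$, extends by $J$ over $D$, and tends smoothly to $J$.

By Section \ref{spikes}, this is a bijection between the polygons near $v$ and the $J'$-holomorphic curves $v'$ near $v$ with boundary on $\balpha$ and $\bbeta$ and corners at the $p_i$. The reflection argument applies equally to first-order deformations, so the bijection preserves regularity.

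Regard $v'$ as a Sobolev map, with varying complex structure on its source, which is holomorphic over the half-discs. The $a_i$ are then smooth functions of $v'$. Candidates are the solutions of $\bar\partial_{J'}v'=0$ with $c_i=0$ for $i\in Q$. By \eqref{coefficient} and the last paragraph of the preceding proof, as $r\to0$ this system converges in $C^1$ to
$$
\begin{array}{ll}
\bar\partial_Jv'=0, &\text{with the corners of each cluster at one position;}\\[2pt]
a_o(v')=0 &\text{for each centre }o\in Q;\\[2pt]
a_i(v')=2\nu_i|d_i|^{-1/2} &\text{for each exceptional }i.
\end{array}
$$
The first two lines describe the stratum of $v$ in Theorem \ref{quoted}(a), with the same first-order deformations and the same index. Indeed, a chord $\rho_{123}$ is a corner with $a_o=0$, and a non-jumping chord is a transverse passage of the boundary through $e_j$, which imposes no condition. So $v$ is a non-degenerate solution up to translation. The third line then has two non-degenerate solutions for each $d_i$. The implicit function theorem gives exactly $2^E$ solutions for small $r$, all regular. They are embedded and have the source and weights of $v$, and they satisfy \eqref{dimension} because $\ind(v)=1+E$. So they are candidates.

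By Proposition \ref{limits}(3), the signs of the $c_o$ for $o\notin Q$ depend only on $v$. So $\poly(\cD)$ counts all of these candidates or none, and $v$ contributes zero modulo two if $E>0$. If $E=0$, every cluster is a single vertex, $\ind(v)=1$, and $c_i\to a_i(v)$. The one candidate is then counted exactly when $v$ agrees with $\vec\rho$ at the ambiguous jumps. Since the weights also agree, this says that $v$ has chords $\vec\rho$. These are precisely the curves counted by $\bsa(\cD,J)$.
\end{proof}

\begin{prop}\label{independence}
Fix a path of approximations with the given $\theta_\pm$. For small $r$, the coefficient of $\by$ in $m(\bx,\vec\rho)$ for $\poly(\cD)$ is a finite count, and is the same for all regular $r$-fine data whose approximations lie on this path.
\end{prop}
\begin{proof}
Any two choices are joined by a compact path of $r$-fine data, obtained by scaling Beltrami coefficients and interpolating the $\eps_k$. Proposition \ref{limits} applies to every sequence with $r\to0$. So for small $r$, each candidate along such a path is $C^1$-close to one of finitely many rigid curves outside the half-discs, and is a union of graphs over them. Its vertices are separated by a fixed multiple of $\eps_h^2$, and $c_i\ne0$ at every jump from $m$ to $l$ outside $Q$.

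The only degeneration left is a bigon splitting off from a sheet at a vertex. There is none in $N_j$ between copies of $m_j$ and $l_j$. A non-constant bigon between two copies of one circle covers a thin region all the way to $\theta_-$, which Lemma \ref{paths} excludes. The parametrised space of candidates is therefore compact, and the sign conditions select an open and closed subset. The result follows from homotopy invariance of the mod two Fredholm degree.
\end{proof}

\section{Statement and proof of theorems}\label{theorems}

\begin{thm}\label{equal}
Let $\cD$ be a provincially admissible toroidal bordered diagram, and let $J$ be generic. For each input, choose approximations satisfying {\rm(G)}. Then for all regular $r$-fine data with $r$ sufficiently small, the structure maps of $\poly(\cD)$ and $\bsa(\cD,J)$ on that input are equal. Such choices exist, and if $\cD$ is admissible then one choice serves for all inputs.
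\end{thm}
\begin{proof}
Join the approximations to those of Lemma \ref{flat}, by interpolating between them as graphs over $\gamma$. Take $r$ as in Proposition \ref{independence}, for all pairs $\bx,\by$. Choose $J^*$ as in Lemma \ref{flat}, within $r$ of $J$. By Theorem \ref{quoted}(b), we may take it so close that (G) still holds and the structure map of $\bsa$ on this input is unchanged.

Apply Proposition \ref{flatcount} to $J^*$. It gives regular data, $r$-fine with respect to $J$, for which the two structure maps agree. By Proposition \ref{independence} they agree for all regular $r$-fine data.

If $\cD$ is admissible, it has only finitely many non-negative domains between generators \cite[Section 4.4]{LOT}. Each is compatible with finitely many inputs. On all other inputs both structure maps vanish, so there are only finitely many conditions to meet.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
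Apply Theorem \ref{equal} to a diagram $\cD$ for $(S^3-L,\Lambda)$. The generators, idempotents and structure maps of $\poly(\cD)$ are those of $\bsa(\cD,J)$. By Theorem \ref{quoted}(c), they satisfy the $\cA_\infty$ relations, and the identity map on generators is the required equivalence. In particular, the homotopy type of $\poly(\cD)$ depends neither on $J$ nor on the diagram.
\end{proof}

We end by removing our restrictions on the shapes and widths of the perturbations, which served only to deal with $\rho_{123}$.

\begin{prop}\label{other}
Drop the condition on the approximations near $\overline\Delta_j$, and the condition on the ratios $\eps_{j+1}/\eps_j$. Require only that the points $\theta_\pm$ avoid the $e_j$ and the finitely many points $v_k(t)$ of {\rm(G)}. For regular data with $r$ small, the structure maps of $\poly(\cD)$ and $\bsa(\cD,J)$ still agree on inputs without $\rho_{123}$. Hence any multi-module $\poly(\cD)$ defined from such data is isomorphic to $\bsa(\cD,J)$.
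\end{prop}
\begin{proof}
When $Q$ is empty, all losses in \eqref{count} are non-negative, and $\lambda_C>0$ for a cluster with more than one vertex. A constant level can contain only clusters of that kind. Taking $R$ to count the non-constant levels, we see that the limit is one curve of index one and that every cluster is a single vertex.

The sheet which jumps at that vertex stays near $e_j$. It has an ordinary transverse corner, at which no bigon can split off, so its leading coefficient converges to $a_i(v)\ne0$. Every other sheet has boundary on copies of one circle, and Lemma \ref{paths}(3) applies to that circle. This is all that Proposition \ref{independence} uses.

In Lemma \ref{flat}, shrink $U_j$ and choose $V$ to be constant in the coordinate $x$ there, with its zeros at the given $\theta_\pm$. The proof of Proposition \ref{flatcount} then applies with $E=0$, the function \eqref{logs} being a constant. The first claim follows as in Theorem \ref{equal}, and the second from Lemma \ref{algebraic}.
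\end{proof}

\end{document}
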